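\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\begin{document}
\title{A note on cofinal homogeneous families of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove in ZFC that if $\lambda$ is regular and uncountable, then every finite colouring of the increasing $r$-tuples of finite subsets of $\lambda$ has a cofinal homogeneous family, and so does every finite Borel colouring of the increasing $\omega$-sequences. The case $r=3$, $\lambda=\omega_1$ solves a problem of Jech and Shelah.
\end{abstract}
\maketitle

In \cite{JS}, Jech and Shelah prove that every finite colouring of the pairs $a\subsetneq b$ of finite subsets of $\omega_1$ is constant on the pairs from some cofinal family. This is the first uncountable case of a generalization of Ramsey's theorem which was proposed by Jech \cite{Jech}. They ask whether ZFC proves the same for \emph{triples} of finite subsets of $\omega_1$ \cite[Section 5, Problem 2]{JS}, and more generally for $r$-tuples of finite subsets of any infinite set \cite[Section 5, Problem 4]{JS}. In this note we give a positive answer to the first question, and to the second one for all sets of regular cardinality. Both answers come from an infinite dimensional theorem, which extends the theorems of Galvin--Prikry and Silver to all regular cardinals.

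Recall that a family $H\subseteq P_\omega\lambda$ of finite subsets of $\lambda$ is \emph{cofinal} if every finite subset of $\lambda$ is contained in a member of $H$. A \emph{chain} is a sequence of finite sets which is strictly increasing under inclusion. The relation
\[P_\omega\lambda\to(\text{cofinal})^r_k\]
says that for every colouring of the chains of length $r$ by $k$ colours, there is a cofinal $H$ such that all chains of length $r$ from $H$ have the same colour.

We give $P_\omega\lambda$ the discrete topology and $(P_\omega\lambda)^\omega$ the product topology. A subset of this space is \emph{Suslin} if it has the form $\bigcup_{f\in\omega^\omega}\bigcap_{n<\omega}\mathcal{C}_{f\restriction n}$, where the sets $\mathcal{C}_\sigma$ are closed. Since the space is metrizable, every Borel set is Suslin.

\begin{theorem*}
Let $\lambda$ be a regular uncountable cardinal and let $0<r,k<\omega$.
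\begin{enumerate}
\item If $\mathcal{X}_0,\dots,\mathcal{X}_{k-1}\subseteq(P_\omega\lambda)^\omega$ are Suslin, then there is a cofinal $H\subseteq P_\omega\lambda$ such that each $\mathcal{X}_i$ contains either all of the infinite chains from $H$ or none of them.
\item $P_\omega\lambda\to(\text{\rm cofinal})^r_k$.
\end{enumerate}
\end{theorem*}

For $\lambda=\omega$, assertion (1) is due to Galvin and Prikry \cite{GP} for Borel sets and to Silver \cite{Silver} in general. For uncountable $\lambda$ and $r\geq3$, assertion (2) was known only under additional hypotheses. An argument of Galvin gives it for $\lambda<2^{\aleph_0}$ under Martin's Axiom, and it holds for $\lambda=\omega_1$ in the Cohen model \cite[Theorems 2$'$ and 4]{JS}. See \cite{Matet} for the role of $\operatorname{cov}(\mathrm{meagre})$ in results of this kind, and \cite{Forti} for an unbalanced relation for pairs. Galvin's argument works inside any cofinal subset of $P_\omega\lambda$, and no ZFC argument can do that: Laver showed that if $\lambda^{\aleph_0}=\lambda$ then some cofinal subset of $P_\omega\lambda$ fails the relation already for pairs \cite[Theorem 3]{JS}. In particular, the usual induction on $r$, which thins out a homogeneous set again and again, is not available.

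Our use of independence parallels an idea of Hayut \cite{Hayut}. In order to code a $\kappa$-complete filter by a normal one, he writes the requirements as clauses such as $\bar{R}_X\cup R_Y$, over a family of sets which is so independent that the diagonal intersections of the clauses remain positive. We use clauses $\bar{R}_\xi\cup Y$, where $R_\xi$ is the set of finite sets containing $\xi$. Such a clause says that every set which contains the marker $\xi$ must belong to $Y$, and the independence of the sets $R_\xi$ carries the diagonal intersection of the clauses through the limit stages of a recursion. For $r\geq 3$ there is a circularity: the sets $Y$ are defined by iterated limits along an ultrafilter, while the ultrafilter has to contain the diagonal intersections. We break it by adding the ultrafilter generically and building $H$ in the ground model, along a decreasing sequence of conditions.

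From now on $\lambda$ is regular and uncountable and $T=P_\omega\lambda$. For $Y\subseteq T$ we write $\bar{Y}=T\setminus Y$, and for $\xi<\lambda$ we let $R_\xi=\{b\in T\mid\xi\in b\}$. The following notion resembles the normal independence of \cite{Hayut}.

\begin{definition}
For $\delta<\lambda$ and $x\in P_\omega\delta$, let
\[[x,\delta]=\bigcap_{\xi\in x}R_\xi\cap\bigcap_{\xi\in\delta\setminus x}\bar{R}_\xi=\{b\in T\mid b\cap\delta=x\}.\]
The pair $(y,\varepsilon)$ \emph{extends} $(x,\delta)$ if $\varepsilon\geq\delta$ and $y\cap\delta=x$. A filter $\mathcal{M}$ on $T$ \emph{preserves independence} if every member of $\mathcal{M}$ meets every set $[x,\delta]$. Given such a filter and $X\subseteq T$, we write $(x,\delta)\rhd X$ if $M\cap[x,\delta]\subseteq X$ for some $M\in\mathcal{M}$.
\end{definition}

The filter $\{T\}$ preserves independence, so by Zorn's lemma there is a maximal filter which does. Independence modulo a filter goes back to Kunen \cite{Kunen}, and maximal filters of dense sets to Hewitt \cite{Hewitt}. The extension relation, and a finite form of the second part of the next lemma, appear in \cite[Section 2]{JS}.

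\begin{lemma}\label{lemma: decide}
Let $\mathcal{M}$ be a maximal filter that preserves independence, let $\delta<\lambda$ and let $x\in P_\omega\delta$.
\begin{enumerate}
\item $\{X\mid(x,\delta)\rhd X\}$ is a proper filter which contains $[x,\delta]$. If $(x,\delta)\rhd X$ and $(y,\varepsilon)$ extends $(x,\delta)$, then $(y,\varepsilon)\rhd X$.
\item For every $X\subseteq T$ there is $(y,\varepsilon)$ extending $(x,\delta)$ such that $(y,\varepsilon)\rhd X$ or $(y,\varepsilon)\rhd\bar{X}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is immediate, since $[y,\varepsilon]\subseteq[x,\delta]$ whenever $(y,\varepsilon)$ extends $(x,\delta)$.

For the second part, let $X'=X\cup(T\setminus[x,\delta])$. If $X'\in\mathcal{M}$ then $(x,\delta)\rhd X$. Otherwise, by maximality, there are $M\in\mathcal{M}$ and $(y,\varepsilon)$ such that $M\cap X'\cap[y,\varepsilon]=\emptyset$. Increasing $\varepsilon$ only shrinks $[y,\varepsilon]$, so we may assume that $\varepsilon\geq\delta$. Now $M\cap[y,\varepsilon]$ is a non-empty subset of $[x,\delta]\setminus X$. Any element $b$ of it shows that $y\cap\delta=b\cap\delta=x$. Thus $(y,\varepsilon)$ extends $(x,\delta)$ and $(y,\varepsilon)\rhd\bar{X}$.
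\end{proof}

Let us introduce the forcing which adds the ultrafilter. An ultrafilter on $P_\omega\delta$ is \emph{fine} if it contains $\{x\mid\xi\in x\}$ for every $\xi<\delta$.

\begin{definition}
A condition in $\mathbb{P}$ is a pair $p=(\delta_p,\mathcal{D}_p)$, where $\delta_p<\lambda$ and $\mathcal{D}_p$ is a fine ultrafilter on $P_\omega\delta_p$. We let $q\leq p$ if $\delta_q\geq\delta_p$ and
\[\{y\in P_\omega\delta_q\mid y\cap\delta_p\in A\}\in\mathcal{D}_q\quad\text{for every }A\in\mathcal{D}_p.\]
A statement holds for \emph{$p$-most $x$} if the set of $x\in P_\omega\delta_p$ that satisfy it is in $\mathcal{D}_p$.
\end{definition}

\begin{lemma}\label{lemma: limits}
\begin{enumerate}
\item If $p\in\mathbb{P}$ and $\delta_p\leq\delta<\lambda$, then there is $q\leq p$ with $\delta_q=\delta$.
\item Let $\alpha<\lambda$ be a limit ordinal and let $\langle p_\beta\mid\beta<\alpha\rangle$ be decreasing in $\mathbb{P}$. Put $\delta_\beta=\delta_{p_\beta}$ and $\delta=\sup_{\beta<\alpha}\delta_\beta$, and let $e_\beta\colon P_\omega\delta_\beta\to P_\omega\delta$ satisfy $e_\beta(x)\cap\delta_\beta=x$ for all $x$. Then the sequence has a lower bound $q$ with $\delta_q=\delta$ and the following property: if $A\subseteq P_\omega\delta$ and for every $\beta<\alpha$ we have $e_\beta(x)\in A$ for $p_\beta$-most $x$, then $A\in\mathcal{D}_q$.
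\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $A\in\mathcal{D}_p$ and $w\in P_\omega\delta$. By fineness there is $x\in A$ that contains $w\cap\delta_p$. Then $y=x\cup w$ contains $w$, and $y\cap\delta_p\in A$. So the sets which are required to be in $\mathcal{D}_q$ have the finite intersection property.

For (2), note that $\delta<\lambda$ by regularity. Pick an ultrafilter $\mathcal{E}$ on $\alpha$ that contains all final segments, and define an ultrafilter $\mathcal{D}_q$ on $P_\omega\delta$ by
\[A\in\mathcal{D}_q\iff\{\beta<\alpha\mid e_\beta(x)\in A\text{ for $p_\beta$-most }x\}\in\mathcal{E}.\]
Let $\gamma<\alpha$ and $A\in\mathcal{D}_{p_\gamma}$. If $\gamma\leq\beta<\alpha$ then $e_\beta(x)\cap\delta_\gamma=x\cap\delta_\gamma\in A$ for $p_\beta$-most $x$. Hence $\{y\mid y\cap\delta_\gamma\in A\}\in\mathcal{D}_q$. As every $\xi<\delta$ is below some $\delta_\gamma$, it follows that $\mathcal{D}_q$ is fine, and $q=(\delta,\mathcal{D}_q)$ is the required lower bound.
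\end{proof}

Taking the maps $e_\beta$ to be the inclusions, we see that every decreasing sequence in $\mathbb{P}$ of length less than $\lambda$ has a lower bound. So $\mathbb{P}$ adds no new sequences of ground model elements of length less than $\lambda$. In particular, it does not change $T$, $T^\omega$, $\omega^\omega$, or the power set of $P_\omega\delta$ for $\delta<\lambda$.

Fix a $\mathbb{P}$-name $\dot{\mathcal{M}}$ for a filter which is maximal, \emph{in the generic extension}, among the filters on $T$ that preserve independence. From here on, the symbol $\rhd$ refers to this filter.

\begin{definition}
Let $\dot{X}$ be a $\mathbb{P}$-name for a subset of $T$. A condition $p$ \emph{secures} $\dot{X}$ if
\[p\Vdash(x,\delta_p)\rhd\dot{X}\quad\text{for $p$-most }x.\]
For a generic $G\subseteq\mathbb{P}$, let $\mathcal{U}$ be the collection of all $X\subseteq T$ in $V[G]$ for which there is $p\in G$ such that $(x,\delta_p)\rhd X$ for $p$-most $x$. Let $\dot{\mathcal{U}}$ be a name for $\mathcal{U}$.
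\end{definition}

By Lemma \ref{lemma: decide}(1) and the definition of the order, if $p$ secures $\dot{X}$ then so does every $q\leq p$. Moreover, if $p$ secures $\dot{X}$ and $\dot{Y}$, and forces $\dot{X}\cap\dot{Y}\subseteq\dot{Z}$, then $p$ secures $\dot{Z}$. For the same reasons $\mathcal{U}$ is a proper filter. A condition that secures $\dot{X}$ forces $\dot{X}\in\dot{\mathcal{U}}$.

The point of the next lemma is that $\mathcal{U}$ measures the \emph{new} subsets of $T$ as well, including those which are defined from $\mathcal{U}$ itself.

\begin{lemma}\label{lemma: ultrafilter}
For every $p\in\mathbb{P}$ and every name $\dot{X}$ for a subset of $T$, some $q\leq p$ secures either $\dot{X}$ or its complement. Consequently, $\dot{\mathcal{U}}$ is forced to be an ultrafilter, and if $p\Vdash\dot{X}\in\dot{\mathcal{U}}$ then some $q\leq p$ secures $\dot{X}$.
\end{lemma}
\begin{proof}
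Let us say that a condition \emph{settles} $(y,\varepsilon)$ if it forces $(y,\varepsilon)\rhd\dot{X}$ or it forces $(y,\varepsilon)\rhd T\setminus\dot{X}$. This persists when the condition is strengthened and when the pair is extended. By Lemma \ref{lemma: decide}(2), applied in the generic extension, for every $(x,\delta)$ the conditions that settle some extension of $(x,\delta)$ are dense.

We construct a decreasing sequence $\langle p_n\mid n<\omega\rangle$, starting with $p_0=p$. Suppose that $p_n$ is given, and let $\delta_n=\delta_{p_n}$. Since $|P_\omega\delta_n|<\lambda$, the closure of $\mathbb{P}$ gives a single condition below $p_n$ which settles, for each $x\in P_\omega\delta_n$, some extension $(e_n(x),\varepsilon_x)$ of $(x,\delta_n)$. Using the regularity of $\lambda$ and Lemma \ref{lemma: limits}(1), strengthen it to a condition $p_{n+1}$ such that $\delta_{n+1}\geq\varepsilon_x$ for all $x$.

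Apply Lemma \ref{lemma: limits}(2) to $\langle p_n,e_n\mid n<\omega\rangle$, and let $q$ be the resulting lower bound. For all $n$ and $x\in P_\omega\delta_n$, the condition $q$ settles $(e_n(x),\delta_q)$. Therefore $q$ settles $(y,\delta_q)$ for $q$-most $y$. As $\mathcal{D}_q$ is an ultrafilter, $q$ secures $\dot{X}$ or its complement.

The first consequence follows by density. For the second one, note that a condition below $p$ cannot secure the complement of $\dot{X}$, since $\dot{\mathcal{U}}$ is forced to be a proper filter.
\end{proof}

We can now carry out the diagonal construction. It takes place in the ground model.

\begin{lemma}\label{lemma: diagonal}
Suppose that $p$ forces that $\dot{Y}$ and all the sets $\dot{Y}_a$, for $a\in T$, belong to $\dot{\mathcal{U}}$. Then there are a decreasing sequence $\langle p_\alpha\mid\alpha<\lambda\rangle$ below $p$ and a cofinal family $\{b_\alpha\mid\alpha<\lambda\}\subseteq T$ such that for all $\alpha,\beta<\lambda$:
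\begin{itemize}
\item $p_{\alpha+1}\Vdash b_\alpha\in\dot{Y}$.
\item If $b_\beta\subsetneq b_\alpha$ then $p_{\alpha+1}\Vdash b_\alpha\in\dot{Y}_{b_\beta}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\langle x_\alpha\mid\alpha<\lambda\rangle$ enumerate $T$. We write $\delta_\alpha$ for $\delta_{p_\alpha}$. This ordinal will be the marker of $b_\alpha$. Once $p_\beta$ and $b_\beta$ are defined for all $\beta<\alpha$, let $\dot{\Delta}_\alpha$ be a name for
\[\dot{Y}\cap\bigcap_{\beta<\alpha}\left(\bar{R}_{\delta_\beta}\cup\dot{Y}_{b_\beta}\right)=\{b\in\dot{Y}\mid\forall\beta<\alpha\ (\delta_\beta\in b\rightarrow b\in\dot{Y}_{b_\beta})\}.\]
We maintain the following requirements:
\begin{enumerate}
\item $p_\alpha$ secures $\dot{\Delta}_\alpha$.
\item $x_\alpha\cup\{\delta_\alpha\}\subseteq b_\alpha\subseteq\delta_{\alpha+1}$.
\item $p_{\alpha+1}\Vdash b_\alpha\in\dot{\Delta}_\alpha$.
\end{enumerate}
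By (2), the ordinals $\delta_\alpha$ are strictly increasing. To begin, use Lemma \ref{lemma: ultrafilter} to find $p_0\leq p$ that secures $\dot{Y}$.

Suppose that $p_\alpha$ is given. Pick $q\leq p_\alpha$ such that $x_\alpha\cup\{\delta_\alpha\}\subseteq\delta_q$. Since $q$ secures $\dot{\Delta}_\alpha$ and $\mathcal{D}_q$ is fine, there is $x\supseteq x_\alpha\cup\{\delta_\alpha\}$ such that $q\Vdash(x,\delta_q)\rhd\dot{\Delta}_\alpha$. By Lemma \ref{lemma: decide}(1), $q$ forces that $[x,\delta_q]\cap\dot{\Delta}_\alpha\neq\emptyset$. So there are $b_\alpha\in[x,\delta_q]$ and $q'\leq q$ such that $q'\Vdash b_\alpha\in\dot{\Delta}_\alpha$. By Lemmas \ref{lemma: limits}(1) and \ref{lemma: ultrafilter}, there is $p_{\alpha+1}\leq q'$ which secures $\dot{Y}_{b_\alpha}$ and has $b_\alpha\subseteq\delta_{\alpha+1}$. This condition also secures $\dot{\Delta}_\alpha$, and hence it secures $\dot{\Delta}_{\alpha+1}$.

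Suppose that $\alpha$ is a limit ordinal. Let $p_\alpha$ be the lower bound given by Lemma \ref{lemma: limits}(2), where the maps $e_\beta$ are the inclusions.

\begin{claim}
$p_\alpha$ secures $\dot{\Delta}_\alpha$.
\end{claim}
\begin{proof}
Let $A=\{x\in P_\omega\delta_\alpha\mid p_\alpha\Vdash(x,\delta_\alpha)\rhd\dot{\Delta}_\alpha\}$. By the choice of $p_\alpha$, it is enough to show that for every $\beta<\alpha$, $p_\beta$-most $x$ belong to $A$.

Fix $\beta<\alpha$. By (1), $p_\beta$-most $x\in P_\omega\delta_\beta$ satisfy $p_\beta\Vdash(x,\delta_\beta)\rhd\dot{\Delta}_\beta$. Fix such an $x$. The pair $(x,\delta_\alpha)$ extends $(x,\delta_\beta)$, so $p_\alpha\Vdash(x,\delta_\alpha)\rhd\dot{\Delta}_\beta$. If $\beta\leq\gamma<\alpha$ then $\delta_\gamma\in\delta_\alpha\setminus x$, and thus $[x,\delta_\alpha]\subseteq\bar{R}_{\delta_\gamma}$. In other words, all the clauses that were added from stage $\beta$ on hold throughout $[x,\delta_\alpha]$. So it is forced that
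\[\dot{\Delta}_\beta\cap[x,\delta_\alpha]\subseteq\dot{\Delta}_\alpha,\]
and by Lemma \ref{lemma: decide}(1), $x\in A$.
\end{proof}

This completes the recursion. The family is cofinal by (2), and $p_{\alpha+1}\Vdash b_\alpha\in\dot{Y}$ by (3). Finally, let $b_\beta\subsetneq b_\alpha$. Then $\delta_\beta\in b_\alpha\subseteq\delta_{\alpha+1}$, so $\beta\leq\alpha$, and clearly $\beta\neq\alpha$. By (3), $p_{\alpha+1}\Vdash b_\alpha\in\dot{Y}_{b_\beta}$.
\end{proof}

The remaining ingredient is the Ramsey theorem for ultrafilter trees. For ultrafilters on $\omega$ it is due to Louveau \cite{Louveau}, see also \cite[Chapter 7]{Todorcevic}. The size of the underlying set plays no role, and we include a proof for completeness.

\begin{definition}
Let $\mathcal{W}$ be an ultrafilter on $T$. A \emph{$\mathcal{W}$-strategy} is a function $S\colon T^{<\omega}\to\mathcal{W}$. For $s\in T^{<\omega}$, let $B(S,s)$ be the set of all $z\in T^\omega$ that extend $s$ and satisfy $z(n)\in S(z\restriction n)$ for every $n\geq|s|$.
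\end{definition}

\begin{lemma}\label{lemma: trees}
For every ultrafilter $\mathcal{W}$ on $T$ and every Suslin set $\mathcal{X}\subseteq T^\omega$, there is a $\mathcal{W}$-strategy $S$ such that $B(S,\emptyset)$ is either contained in $\mathcal{X}$ or disjoint from it.
\end{lemma}
\begin{proof}
Let us say that $s$ \emph{rejects} $\mathcal{Y}\subseteq T^\omega$ if $B(S,s)\cap\mathcal{Y}=\emptyset$ for some strategy $S$. If $s$ does not reject $\mathcal{Y}$, then some element of $\mathcal{Y}$ extends $s$. Moreover, in this case $s^\frown b$ does not reject $\mathcal{Y}$ for $\mathcal{W}$-most $b$, since otherwise we could glue the strategies for the sequences $s^\frown b$ into a strategy for $s$.

\begin{claim}\label{claim: unions}
If $s$ does not reject $\bigcup_{n<\omega}\mathcal{Y}_n$, then there is a strategy $S$ such that every $z\in B(S,s)$ has an initial segment, longer than $s$, which does not reject some $\mathcal{Y}_n$.
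\end{claim}
\begin{proof}
Let $\mathcal{Z}$ be the set of all $z$ such that every initial segment of $z$ which is longer than $s$ rejects every $\mathcal{Y}_n$. We have to show that $s$ rejects $\mathcal{Z}$. Assume that it does not. Then there is a strategy $S^*$ such that no $z\in B(S^*,s)$ has an initial segment of length at least $|s|$ that rejects $\mathcal{Z}$. Each of these segments extends to an element of $\mathcal{Z}$, so $B(S^*,s)\subseteq\mathcal{Z}$.

If $u$ has length $|s|+1+n$ and rejects $\mathcal{Y}_n$, let $S_u$ be a strategy that witnesses this. For all other $u$, let $S_u$ be constantly $T$. Define
\[S(v)=S^*(v)\cap\bigcap_{m\leq|v|}S_{v\restriction m}(v).\]
Let $z\in B(S,s)$, $n<\omega$ and $u=z\restriction(|s|+1+n)$. As $z\in\mathcal{Z}$, $u$ rejects $\mathcal{Y}_n$. Since $z\in B(S_u,u)$, we get $z\notin\mathcal{Y}_n$. So $s$ rejects $\bigcup_n\mathcal{Y}_n$, a contradiction.
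\end{proof}

Write $\mathcal{X}=\bigcup_f\bigcap_n\mathcal{C}_{f\restriction n}$ with closed sets $\mathcal{C}_\sigma$. For $\sigma\in\omega^{<\omega}$ let $\mathcal{X}^\sigma=\bigcup_{f\supseteq\sigma}\bigcap_n\mathcal{C}_{f\restriction n}$, so that $\mathcal{X}^\emptyset=\mathcal{X}$ and $\mathcal{X}^\sigma=\bigcup_n\mathcal{X}^{\sigma^\frown n}$. We may assume that $\emptyset$ does not reject $\mathcal{X}$. Whenever $u$ does not reject $\mathcal{X}^\sigma$, let $S_{u,\sigma}$ be given by Claim \ref{claim: unions} for $u$ and the sets $\mathcal{X}^{\sigma^\frown n}$.

We attach to each $v\in T^{<\omega}$ a label $(u,\sigma)$, where $u$ is an initial segment of $v$ that does not reject $\mathcal{X}^\sigma$. The label of $\emptyset$ is $(\emptyset,\emptyset)$. Suppose that $w$ has the label $(u,\sigma)$ and $v=w^\frown b$. If $v$ does not reject some $\mathcal{X}^{\sigma^\frown n}$, then its label is $(v,\sigma^\frown n)$ for the least such $n$. Otherwise its label is $(u,\sigma)$. Let $S(v)=S_{u,\sigma}(v)$, where $(u,\sigma)$ is the label of $v$.

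Let $z\in B(S,\emptyset)$. The label changes infinitely often along $z$. Indeed, if it were equal to $(u,\sigma)$ from $u$ on, then $z\in B(S_{u,\sigma},u)$, and the choice of $S_{u,\sigma}$ would produce a change. So the second coordinates of the labels converge to some $f\in\omega^\omega$. For each $n$, arbitrarily long initial segments of $z$ fail to reject some $\mathcal{X}^{f\restriction m}$ with $m\geq n$, and hence they extend to elements of $\mathcal{C}_{f\restriction n}$. This set is closed, so it contains $z$. Thus $z\in\mathcal{X}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let us prove (1). Since $\mathbb{P}$ does not change $T^\omega$ and $\omega^\omega$, the sets $\mathcal{X}_i$ remain Suslin in the generic extension, with the same representations. By Lemma \ref{lemma: ultrafilter}, $\mathcal{U}$ is an ultrafilter there. Apply Lemma \ref{lemma: trees} in the extension to $\mathcal{U}$ and to each $\mathcal{X}_i$, and intersect the $k$ strategies pointwise. We obtain a condition $p$, a set $I\subseteq k$ and a name $\dot{S}$ such that $p$ forces that $\dot{S}$ is a $\dot{\mathcal{U}}$-strategy and that
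\[B(\dot{S},\emptyset)\subseteq\mathcal{X}_i\ \text{ for }i\in I,\qquad B(\dot{S},\emptyset)\cap\mathcal{X}_i=\emptyset\ \text{ for }i\in k\setminus I.\]

Let $\dot{Y}$ be a name for $\dot{S}(\emptyset)$. For $a\in T$, let $\dot{Y}_a$ be a name for the intersection of the sets $\dot{S}(s)$, where $s$ ranges over the finite chains whose last term is $a$. There are only finitely many such chains, so $p$ forces that $\dot{Y}_a\in\dot{\mathcal{U}}$. Let $\langle p_\alpha\mid\alpha<\lambda\rangle$ and $H=\{b_\alpha\mid\alpha<\lambda\}$ be given by Lemma \ref{lemma: diagonal}. Note that $H$ belongs to the ground model.

Let $z=\langle b_{\alpha_n}\mid n<\omega\rangle$ be a chain from $H$. As $\lambda$ is regular and uncountable, there is $\gamma<\lambda$ above all the $\alpha_n$. The condition $p_\gamma$ forces that $z(0)\in\dot{S}(\emptyset)$ and that
\[z(n+1)\in\dot{Y}_{z(n)}\subseteq\dot{S}(z\restriction(n+1))\quad\text{for every }n<\omega.\]
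Hence $p_\gamma\Vdash z\in B(\dot{S},\emptyset)$, and so $p_\gamma$ forces that $\{i<k\mid z\in\mathcal{X}_i\}=I$. This is a statement about objects of the ground model, and therefore it is true. The set $I$ does not depend on $z$, so $H$ is as required.

For (2), let $F$ be a colouring of the chains of length $r$ by $k$ colours. The sets
\[\mathcal{X}_i=\{z\in T^\omega\mid z\restriction r\text{ is a chain and }F(z\restriction r)=i\}\]
are clopen. Let $H$ be given by (1). A cofinal family has no maximal element, so every finite chain from $H$ extends to an infinite one. Some $\mathcal{X}_i$ contains an infinite chain from $H$, and then it contains all of them. Thus every chain of length $r$ from $H$ has the colour $i$.
\end{proof}

Some definability assumption is needed in (1), just as for $\lambda=\omega$. Identify an infinite chain with its range, choose a representative from each class of chains modulo finite differences, and let $\mathcal{X}$ consist of the chains that differ from their representative in an even number of terms. Removing the first term of a chain changes its membership in $\mathcal{X}$, so no cofinal family is homogeneous for $\mathcal{X}$.

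Our proof does not cover singular cardinals. The regularity of $\lambda$ is needed for the closure of $\mathbb{P}$, and for bounding the ordinals $\varepsilon_x$ in Lemma \ref{lemma: ultrafilter}. Thus Problem 4 of \cite{JS} is settled here only for regular cardinals, and we leave the following open.

\begin{question*}
Does ZFC prove that $P_\omega\aleph_\omega\to(\text{\rm cofinal})^r_2$ for every $r\geq3$?
\end{question*}

\end{document}
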